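# Sharp bounds for the antipode of a Hopf algebra in terms of its Loewy length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu proved that $(S^{2N}-\mathrm{id})^{L-1}=0$ in a finite-dimensional Hopf algebra with the dual Chevalley property, where $N$ is the exponent of the coradical and $L$ is the Loewy length. We remove the dual Chevalley hypothesis by passing to the Hopf coradical. In every characteristic $p>0$ we show that $S^{2N}$ has order $p^m$ with $p^m+m+1\le L$. For odd $p$ this gives the best possible exponent whenever the leading base-$p$ digit of $L$ is not $1$. For the other lengths we lower the exponent to $\lfloor L/2\rfloor$ in several general cases. Optimality comes from pointed Hopf algebras of dimension $8p^r$, which also answer a question of Gilmartin.

## 1. Introduction

Hopf algebras are finite-dimensional over a field $k$ unless stated otherwise. We write $S$ for the antipode, $H_0$ for the coradical, $*$ for convolution and $\mathbf 1$ for the convolution unit. Put
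$$T_n=\mathrm{id}*S^{-2}*\cdots*S^{-2n+2},\qquad T_0=\mathbf 1 .$$
The *exponent* $\exp(H)$ is the least $n\ge1$ with $T_n=\mathbf 1$. It is finite in positive characteristic [EG1, Theorem 4.10].

### Known results

Suppose that $H\neq H_0$ has the dual Chevalley property, that is, $H_0$ is a Hopf subalgebra. Let $N=\exp(H_0)$ and let $L$ be the Loewy length. The main theorem of Li and Liu [LL] is
$$(S^{2N}-\mathrm{id})^{L-1}=0. \tag{1}$$
The pointed case is due to Taft and Wilson [TW]. In characteristic $p$, (1) gives
$$\operatorname{ord}(S^2)\mid Np^M,\quad\text{where $M$ is least with } p^M\ge L-1. \tag{2}$$
Over $\mathbb C$, Li and Liu deduce that $S^{2N}=\mathrm{id}$ and that the quasi-exponent $\operatorname{qexp}(H)$ equals $N$. The pointed case of this is due to Etingof and Gelaki [EG2].

Gilmartin [Gi] extended the Taft–Wilson bound to infinite-dimensional pointed Hopf algebras, using the coradical degree of a generating set. Degreewise versions of (1) for connected graded or filtered Hopf algebras appear in [AL, Gr]. To my knowledge, (1) and (2) are the best previous bounds in terms of $N$ and $L$ in positive characteristic, even for pointed Hopf algebras.

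### New results

Let $H$ be **any** finite-dimensional Hopf algebra, and let $K\subsetneq H$ be a Hopf subalgebra containing $H_0$. The smallest Hopf subalgebra containing $H_0$ is the *Hopf coradical* $H_{[0]}$ of [AC]. Set
$$A=H^*,\qquad J=K^\perp,\qquad L=\min\{n: J^n=0\},\qquad N=\exp(K).$$
Then $J$ is a nonzero nilpotent Hopf ideal of $A$, and $L\geq 2$ is at most the Loewy length of $H$. When $K=H_0$, the numbers $N$ and $L$ are those in (1).

**Theorem 1.** *If $\operatorname{char}k=p>0$, then $S^{2N}$ has order $p^m$ for some $m\geq0$ satisfying*
$$p^m+m+1\le L .$$
*Thus $(S^{2N}-\mathrm{id})^{p^m}=0$. In particular, $S^{2N}=\mathrm{id}$ whenever $p\ge L-1$.*

For every $p$ and every $L\ge3$, this strictly lowers the exponent in (1), and it lowers the bound (2) by at least a factor of $p$.

**Theorem 2.** *Let $\operatorname{char}k=p$ be an odd prime. Then*
$$(S^{2N}-\mathrm{id})^{\lfloor L/2\rfloor}=0$$
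*under any one of the following conditions.*

* **(i)** *There is no $r\ge2$ with $p^r+r+1\le L<2p^r$. This holds, for instance, if $L\le p^2+2$.*
* **(ii)** *$K=H_0$, and either $p\mid N$ or $H$ has no nonzero primitive elements. In this case one even has $2\operatorname{ord}(S^{2N})\le L$.*
* **(iii)** *$K\cap\operatorname{Im}(S^{2N}-\mathrm{id})=0$. This holds if there is a Hopf algebra retraction $H\to K$, for instance if $H$ is connected and $K=k$.*

**Theorem 3.** *Let $\operatorname{char}k=p$ be an odd prime and let $\sqrt{-1}\in k$. For every $r\ge0$ and every $L\ge2p^r$ there is a pointed Hopf algebra of Loewy length $L$, with $N=\exp(H_0)=4$ and no nonzero primitive elements, on which $S^{2N}$ has minimal polynomial $(t-1)^{p^r}$.*

These three theorems immediately give the following.

**Corollary.** *Let $p$ be odd, and define $r$ by $2p^r\le L<2p^{r+1}$. If $L\le p^{r+1}+r+1$, or if (ii) holds, then*
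$$(S^{2N}-\mathrm{id})^{p^r}=0,\qquad\text{equivalently}\qquad \operatorname{ord}(S^2)\mid Np^r .$$
*For each such $L$ the exponent $p^r$ is best possible, even among pointed Hopf algebras.*

The numerical condition in the corollary holds whenever the leading base-$p$ digit of $L$ is not $1$.

The characteristic zero results of [LL] also extend to arbitrary $H$.

**Theorem 4.** *For every finite-dimensional Hopf algebra $H$ over $\mathbb C$, one has $\operatorname{qexp}(H)=\operatorname{qexp}(H_{[0]})$, and $\operatorname{ord}(S^2)$ divides this number.*

**What is not settled.** I do not determine the optimal exponent for $p=2$, or for odd $p$ outside the cases of the corollary. I also do not know whether Theorem 2 holds without conditions (i)–(iii). Theorem 1 applies in all these cases. For odd $p$, its bound exceeds the lower bound of Theorem 3 by at most one factor of $p$.

### Standard tools

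We use two classical theorems.

* **Hopf modules** [Mo, Theorem 1.9.4]. If $M$ is a right Hopf module over a Hopf algebra $B$, then multiplication $M^{\mathrm{co}B}\otimes B\to M$ is bijective.
* **Radford's theorem** [Ra]. The antipode of $A$ has finite order. There are grouplike elements $\alpha\in A$ and $g\in A^*$ such that
$$S^4(a)=\alpha\,(g\rightharpoonup a\leftharpoonup g^{-1})\,\alpha^{-1}\qquad(a\in A).$$

Section 2 follows the strategy of [TW, LL], with the adjoint action in place of matrix computations. The main new tool is Lemma 7, which we apply to a tower of Hopf quotients of $A$.

## 2. The antipode on $K\wedge K$

Put
$$W=K\wedge K=\Delta^{-1}(K\otimes H+H\otimes K)=(J^2)^\perp,$$
$$E=\{h\in\ker\varepsilon:\ \delta(h)\in K\otimes H\},\qquad\text{where }\ \delta(h)=\Delta(h)-h\otimes1 .$$
We have $(\Delta\otimes\mathrm{id})\delta=(\mathrm{id}\otimes\delta)\delta$. Hence $\delta(E)\subseteq K\otimes E$, and $E$ is a left $K$-comodule. Write $\delta(h)=h_{(-1)}\otimes h_{(0)}$.

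Let $c\triangleright h=c_{(1)}hS(c_{(2)})$ be the adjoint action, and put
$$U_n=S^{2n-1}*\cdots*S^3*S,\qquad U_0=\mathbf 1 .$$
Since $S^{2j+1}$ is the convolution inverse of $S^{2j}$, the convolution inverse of $U_n$ is
$$\mathrm{id}*S^2*\cdots*S^{2n-2}=S^{2n-1}\circ T_n\circ S^{-1}. \tag{3}$$

**Lemma 5.** *The space $W$ lies in the unital subalgebra generated by $E$, and*
$$S^{2n}(h)=U_n(h_{(-1)})\triangleright h_{(0)}\qquad(h\in E,\ n\ge0). \tag{4}$$
*If $N<\infty$, then $S^{2N}$ is the identity on $W$.*

*Proof.* The space $W$ is a subcoalgebra with $WK\subseteq W$. So $W/K$ is a right Hopf module over $K$, with coaction $\bar h\mapsto\overline{h_{(1)}}\otimes h_{(2)}$. Its coinvariants form the image of $E$. Therefore $W=K+EK$. Since $K\cap\ker\varepsilon\subseteq E$, the first assertion follows.

For $h\in E$, the antipode axiom gives $S(h)=-S(h_{(-1)})h_{(0)}$. Using this twice,
$$S^2(h)=-S(h_{(0)})S^2(h_{(-1)})=S(h_{(-1)})\,h_{(0)}\,S^2(h_{(-2)})=S(h_{(-1)})\triangleright h_{(0)} .$$
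Applying the Hopf automorphism $S^{2n}$ gives
$$S^{2n+2}(h)=S^{2n+1}(h_{(-1)})\triangleright S^{2n}(h_{(0)}),$$
and (4) follows by induction.

By (3), $U_N=\mathbf 1$ on $K$. Thus $S^{2N}$ fixes $E$ pointwise, and hence also $W$. ∎

Dually, when $N<\infty$,
$$(S^{2N}-\mathrm{id})A\subseteq J^2. \tag{5}$$

We also record an elementary fact, valid for any algebra $A$ with an ideal $J$. Let $\tau$ be an algebra automorphism and put $\partial=\tau-\mathrm{id}$. If $\partial A\subseteq J^{d+1}$ with $d\geq1$, then
$$\partial(J^n)\subseteq J^{n+d}\quad\text{and}\quad\partial^jA\subseteq J^{jd+1}\qquad(n,j\ge1). \tag{6}$$
This follows from
$$\partial(a_1\cdots a_n)=\sum_i\tau(a_1\cdots a_{i-1})\,\partial(a_i)\,a_{i+1}\cdots a_n .$$
In particular, (5) and (6) already give (1) without the dual Chevalley property.

**Proof of Theorem 4.** We use the following facts from [EG2, Corollary 2.4 and Proposition 2.5], for a Hopf algebra $B$ over $\mathbb C$.

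* $\operatorname{qexp}(B)$ divides $n$ if and only if $\sum_j(-1)^j\binom sjT_{nj}=0$ on $B$ for some $s\geq1$.
* $\operatorname{qexp}(B)$ is divisible by $\operatorname{ord}(S_B^2)$ and by the quasi-exponent of every Hopf subalgebra of $B$.

If $S_B^{2n}=\mathrm{id}$, then $T_{nj}=T_n^{*j}$. In that case the first condition says that $T_n$ is convolution unipotent.

We may assume $K=H_{[0]}\ne H$. Let $n=\operatorname{qexp}(K)$. On $K$ we have $S^{2n}=\mathrm{id}$, so $U_{nj}=U_n^{*j}$ and $T_n$ is convolution unipotent there. The map $f\mapsto S^{2n-1}\circ f\circ S^{-1}$ is an anti-automorphism of the convolution algebra. Hence (3) gives $(U_n-\mathbf 1)^{*s}=0$ on $K$ for some $s$.

By (4), $(S^{2n}-\mathrm{id})^sE=0$. Since $S$ has finite order, $S^{2n}$ fixes $E$ pointwise, and hence also $W$. By duality and (6), $S^{2n}$ is unipotent on $H$. It is therefore the identity.

Finally, some convolution power of $T_n-\mathbf 1$ vanishes on $K$. That power lies in the nilpotent ideal $J\otimes H$ of the convolution algebra $H^*\otimes H$. Thus $\operatorname{qexp}(H)\mid n$. The reverse divisibility holds because $K$ is a Hopf subalgebra. ∎

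## 3. Two inequalities for the Loewy length

For a Hopf quotient $B$ of $A$, let $J_B$ be the image of $J$, and put
$$\lambda(B)=\max\{s\ge0:J_B^s\ne0\}.$$
Then $\lambda(A)=L-1$, and $\lambda$ does not increase on passing to a quotient. We write $(y)$ for the two-sided ideal generated by $y$.

**Lemma 6.** *Let $B=F^0\supseteq F^1\supseteq\cdots$ be ideals such that $F^1$ is a Hopf ideal,*
$$F^iF^j\subseteq F^{i+j},\qquad \Delta(F^n)\subseteq\sum_{i=0}^nF^i\otimes F^{n-i}.$$
*If $F^f\ne0$, $F^{f+1}=0$ and $F^f\subseteq J_B^c$, then $\lambda(B)\ge\lambda(B/F^1)+c$.*

*Proof.* Let $\pi:B\to B/F^1$ be the projection. Right multiplication and $(\mathrm{id}\otimes\pi)\Delta$ make $F^f$ a right Hopf module over $B/F^1$. It is therefore a nonzero free module.

Put $s=\lambda(B/F^1)$ and choose $b\in J_B^s\setminus F^1$. Then $0\ne F^fb\subseteq J_B^{c+s}$. ∎

**Lemma 7.** *Let $B$ be a Hopf quotient of $A$.*

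**(a)** *If $\gamma\in B$ is grouplike of order $s$ and $\gamma-1\in J_B^e$ with $e\ge1$, then*
$$\lambda(B)\ge\lambda\big(B/(\gamma-1)\big)+(s-1)e .$$

**(b)** *Let $\tau$ be a Hopf automorphism of $B$ and put $\partial=\tau-\mathrm{id}$. The ideal $I$ generated by $\partial B$ is a Hopf ideal. If $\partial B\subseteq J_B^{d+1}$ and $\partial^j\ne0$, with $d,j\ge1$, then*
$$\lambda(B)\ge\lambda(B/I)+jd+1 .$$

*Proof.* (a) Let $F^n$ be the $n$th power of the Hopf ideal generated by $\gamma-1$. Then $F^n\subseteq J_B^{ne}$. The elements $1,\gamma,\dots,\gamma^{s-1}$ are linearly independent, so $F^{s-1}\ne0$. Apply Lemma 6 to the last nonzero $F^f$.

(b) We have $\varepsilon\partial=0$, $S\partial=\partial S$ and $\Delta\partial=(\partial\otimes\tau+\mathrm{id}\otimes\partial)\Delta$. So $I$ is a Hopf ideal, and
$$\Delta(\partial^nB)\subseteq\sum_{i=0}^n\partial^iB\otimes\partial^{n-i}B .$$
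Let $F^n$ be the span of all products
$$\partial^{i_1}(b_1)\cdots\partial^{i_l}(b_l),\qquad l\ge1,\quad b_1,\dots,b_l\in B,\quad i_1,\dots,i_l\ge0,\quad i_1+\dots+i_l\ge n .$$
This is a filtration as in Lemma 6, with $F^1=I$ and $F^j\ne0$. By (6), $F^n\subseteq J_B^{nd+1}$ for $n\ge1$. So there is a last nonzero term $F^f$, and $f\ge j$. Apply Lemma 6. ∎

## 4. Proof of Theorem 1

From now on $\operatorname{char}k=p>0$. We work in $A$, whose antipode is the transpose of that of $H$. By (5) and (6), $\sigma=S^{2N}$ is unipotent, so its order is a power $p^m$.

### An inner automorphism

Let $\alpha\in A$ and $g\in H$ be as in Radford's theorem. Since $g\in H_0\subseteq K$, we have $g^N=T_N(g)=1$. Since $\alpha$ is a character of $H$ with $\alpha\circ S^2=\alpha$, we have $\alpha^N=\alpha\circ T_N$. This agrees with $\varepsilon$ on $K$.

The automorphism $a\mapsto g\rightharpoonup a\leftharpoonup g^{-1}$ fixes $\alpha$, so it commutes with conjugation by $\alpha$. Put $\beta=\alpha^N$ and $x=\beta-1$. Then
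$$\sigma^2(a)=\beta a\beta^{-1},\qquad x\in J. \tag{7}$$
In particular, the grouplike element $\beta$ is unipotent, so its order is a power of $p$.

### A tower of quotients

Put $\rho=\sigma$ if $p=2$, and $\rho=\sigma^2$ if $p$ is odd. For odd $p$ the operator $\sigma+\mathrm{id}$ is invertible. So in both cases $\rho$ has order $p^m$, and $\rho-\mathrm{id}$ has the same nilpotency index as $\sigma-\mathrm{id}$.

For $0\le i\le m$ define
$$\partial_i=\rho^{p^i}-\mathrm{id}=\partial_0^{\,p^i},\qquad I_i=A\,\partial_i(A)\,A,\qquad A_i=A/I_i,\qquad y_i=\beta^{p^i}-1=x^{p^i}.$$
Then $I_0\supseteq\cdots\supseteq I_m=0$ are Hopf ideals, and $y_i\in J^{p^i}$. Being a power of the antipode, $\rho$ descends to every Hopf quotient of $A$. For odd $p$, (7) gives
$$\partial_i(a)=(y_ia-ay_i)\beta^{-p^i},\qquad\text{so}\qquad I_i\subseteq(y_i). \tag{8}$$

For $i<m$, let $d_i$ be the largest integer with $\partial_iA\subseteq J^{d_i+1}$. By (5) and (6),
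$$d_0\ge1,\qquad d_{i+1}\ge pd_i\quad(i+1<m),\qquad\text{and hence}\quad d_i\ge p^i. \tag{9}$$
It follows that $\partial_iA\not\subseteq I_{i+1}$ for $i<m$. Indeed, $I_{i+1}\subseteq J^{d_i+2}$, whereas $\partial_iA\not\subseteq J^{d_i+2}$. Thus $\partial_i$ is nonzero on $A_{i+1}$, and Lemma 7(b) gives
$$\lambda(A_{i+1})\ge\lambda(A_i)+p^i+1. \tag{10}$$

### The induction

We claim that
$$\lambda(A_i)\ge p^i+i\qquad(0\le i\le m).$$
For $i=0$ this holds because $I_0\subseteq J^2\subsetneq J$. Assume it for some $i<m$. There are three cases.

*Case 1: $p=2$.* By (10), $\lambda(A_{i+1})\ge2^{i+1}+i+1$.

*Case 2: $p$ is odd and $y_i\notin I_i$.* The image of $\beta$ in $A_i$ has order at least $p^{i+1}$. So $\lambda(A_i)\ge p^{i+1}-1$ by Lemma 7(a). By (10),
$$\lambda(A_{i+1})\ge p^{i+1}+p^i\ge p^{i+1}+i+1 .$$

*Case 3: $p$ is odd and $y_i\in I_i$.* By (8) and (9), $I_i=(y_i)$ and $y_i\in J^{p^i+1}$. Since $I_i\ne I_{i+1}$, the image of $\beta^{p^i}$ in $A_{i+1}$ is nontrivial, so it has order at least $p$. By Lemma 7(a),
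$$\lambda(A_{i+1})\ge\lambda(A_i)+(p-1)(p^i+1)\ge p^{i+1}+i+1 .$$

This proves the claim. Taking $i=m$ gives $L-1\ge p^m+m$. ∎

## 5. Proof of Theorem 2

Let $p$ be odd and keep the notation of Section 4. Let $\nu$ be the least positive integer with $\partial_0^\nu=0$, so that $\nu\le p^m$. We must show that $2\nu\le L$. This is clear when $m=0$, so assume $m\ge1$.

**Proposition 8.** *If $x\in J^2$, then $2p^m\le L$.*

*Proof.* By (7), $\beta$ has order at least $p^m$. Since $(x)\subseteq J^2\subsetneq J$, we have $\lambda(A/(x))\ge1$. Lemma 7(a) gives $L-1\ge1+2(p^m-1)$. ∎

**Proposition 9.** *If $y_i\notin I_i$ for all $i<m$, then $2\nu\le L$.*

*Proof.* Put $n=p^{m-1}$, and let $j$ be largest with $\partial_{m-1}^j\ne0$. Then $1\le j\le p-1$ and $\nu\le(j+1)n$. Lemma 7(b) gives
$$L-1\ge\lambda(A_{m-1})+jd_{m-1}+1. \tag{11}$$
As in Case 2 above, $\lambda(A_{m-1})\ge pn-1$. Hence $L\ge(p+j)n+1$. If $j\le p-2$, this exceeds $2(j+1)n$, and we are done.

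Now let $j=p-1$. We shall prove $L\ge2pn$. For $0\le i<m$ put
$$Q_i=A/(y_i),\qquad B_i=A/\big(I_i+(y_{i+1})\big),\qquad \Phi_i=\lambda(Q_i)+(p-1)(d_i-p^i).$$

The image of $y_i$ in $B_i$ is nonzero. Otherwise, since $y_{i+1}=y_i^p$, the nilpotent ideal of $A_i$ generated by $y_i$ would lie in its own $p$th power. It would then vanish, contrary to the hypothesis.

Thus $\beta^{p^i}$ has order $p$ in $B_i$. Also $B_i/(y_i)=Q_i$ by (8). Lemma 7(a) gives
$$\lambda(B_i)\ge\lambda(Q_i)+(p-1)p^i. \tag{12}$$

We claim that
$$\Phi_{i+1}\ge\Phi_i+2(p-1)p^i\qquad(0\le i\le m-2). \tag{13}$$

Suppose first that $\partial_i^{p-1}\ne0$ on $Q_{i+1}$. The quotient of $Q_{i+1}$ by the ideal generated by the image of $\partial_i$ is $B_i$. So Lemma 7(b) and (12) give
$$\lambda(Q_{i+1})\ge\lambda(B_i)+(p-1)p^i\ge\lambda(Q_i)+2(p-1)p^i .$$
By (9), $d_{i+1}-p^{i+1}\ge d_i-p^i$. This proves (13) in this case.

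Suppose instead that $\partial_i^{p-1}A\subseteq(y_{i+1})$. Since $\rho$ fixes $y_{i+1}$,
$$\partial_i(a\,y_{i+1}b)=\partial_i(a)\,y_{i+1}\,\rho^{p^i}(b)+a\,y_{i+1}\,\partial_i(b)\in J^{p^{i+1}+d_i+1}.$$
As $\partial_{i+1}=\partial_i^p$, we obtain $d_{i+1}\ge d_i+p^{i+1}$. Equivalently,
$$d_{i+1}-p^{i+1}\ge(d_i-p^i)+p^i .$$
Together with $\lambda(Q_{i+1})\ge\lambda(B_i)$ and (12), this again proves (13).

Since $\Phi_0\ge0$, summing (13) gives $\Phi_{m-1}\ge2(n-1)$. Finally, $B_{m-1}$ is a quotient of $A_{m-1}$, so (11) and (12) give
$$
\begin{aligned}
L-1&\ge\lambda(Q_{m-1})+(p-1)n+(p-1)d_{m-1}+1\\
&=\Phi_{m-1}+2(p-1)n+1\ \ge\ 2pn-1 .
\end{aligned}
$$
Hence $L\ge2p^m\ge2\nu$. ∎

We now treat the three conditions of Theorem 2.

**Condition (i).** If $m\ge2$, then Theorem 1 and (i) force $L\ge2p^m\ge2\nu$. Let $m=1$. If $x\in J^2$, apply Proposition 8. Otherwise $y_0=x\notin I_0$, because $I_0\subseteq J^2$, and Proposition 9 applies.

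**Condition (ii).** By Proposition 8 it suffices to prove $x\in J^2$.

For a primitive element $t\in H$ we have $x(t)=N\alpha(t)$, which is zero by hypothesis. Also $x(1)=0$. Let $A^+$ be the augmentation ideal of $A$. Since $((A^+)^2)^\perp$ is spanned by $1$ and the primitive elements, we get $x\in(A^+)^2$.

The algebra $\bar A=A/J=H_0^*$ is semisimple. Let $e\in\bar A$ be the central primitive idempotent belonging to the counit, and lift it to an element $\tilde e\in A$. Both $\tilde eA^+$ and $A^+\tilde e$ lie in $J$. Thus $\tilde ex\tilde e\in J^2$.

By (5) and (8), the class $\bar x\in J/J^2$ commutes with $\bar A$. Hence $\bar xe=e\bar xe=0$.

Now $J/J^2$ is a right Hopf module over $\bar A$. The element $\bar x$ is coinvariant, because $\Delta(x)=x\otimes1+\beta\otimes x$. The Hopf module theorem gives $\bar x\otimes e=0$, so $\bar x=0$.

**Condition (iii).** Taking annihilators turns (iii) into
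$$A=J+\ker(\sigma-\mathrm{id}).$$
By (7), $\beta$ commutes with $\ker(\sigma-\mathrm{id})$. For $i<m$ we have $y_i\ne0$, say $y_i\in J^c\setminus J^{c+1}$. Then
$$[y_i,A]=[y_i,J]\subseteq J^{c+1}.$$
By (8), $I_i\subseteq J^{c+1}$. So $y_i\notin I_i$, and Proposition 9 applies.

If $\pi:H\to K$ is a Hopf algebra retraction, then $\pi\circ(S^{2N}-\mathrm{id})=0$, because $S^{2N}$ is the identity on $K$. This implies (iii). ∎

## 6. The extremal examples

Let $p$ be odd, let $q=p^r$, and let $\iota\in k$ satisfy $\iota^2=-1$. We construct a Hopf algebra $A(q)$ whose dual has the required properties for $L=2q$.

The case $q=1$ is the familiar eight-dimensional Hopf algebra that is neither semisimple nor pointed (see [St]). Related Hopf structures on cyclic quivers, in characteristic zero, are studied by Huang, Ye and Zhao [HYZ]. Everything we need is verified directly below.

### The bialgebra

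Let $\tilde A$ be the infinite-dimensional algebra generated by $z,a,b$ subject to
$$z^2=1,\qquad az=za,\qquad bz=-zb,\qquad ba=\iota ab. \tag{14}$$
Define $\varepsilon(z)=\varepsilon(a)=1$, $\varepsilon(b)=0$, and
$$\Delta z=z\otimes z,\qquad\Delta a=a\otimes a+b\otimes zb,\qquad\Delta b=a\otimes b+b\otimes za .$$
The first three relations in (14) are clearly preserved. Put $u_\pm=a^2\pm\iota b^2$. Expanding gives
$$\Delta(a)\Delta(b)=u_-\otimes ab+ab\otimes zu_+,\qquad \Delta(b)\Delta(a)=\iota\,(u_-\otimes ab+ab\otimes zu_+).$$
So the fourth relation is preserved as well. The matrix
$$X=\begin{pmatrix}a&b\\ zb&za\end{pmatrix}$$
satisfies $\Delta X_{ij}=\sum_lX_{il}\otimes X_{lj}$ and $\varepsilon(X_{ij})=\delta_{ij}$. Hence $\tilde A$ is a bialgebra.

The mixed terms cancel in $\Delta(a)^2$ and $\Delta(b)^2$, leaving
$$\Delta(a^2)=a^2\otimes a^2-b^2\otimes b^2,\qquad\Delta(b^2)=a^2\otimes b^2+b^2\otimes a^2 .$$
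Therefore $\gamma=zu_+$ and $\gamma'=zu_-$ are grouplike. From (14) we also get $a\gamma=\gamma'a$ and $b\gamma=\gamma'b$. Define the bialgebra
$$A(q)=\tilde A/(\gamma\gamma'-1,\ \gamma^q-1).$$
Equivalently, $A(q)$ is generated by $z,\gamma,a,b$, subject to (14) and
$$\gamma^q=1,\qquad z\gamma=\gamma z,\qquad a\gamma=\gamma^{-1}a,\qquad b\gamma=\gamma^{-1}b,$$
$$a^2=\frac{z(\gamma+\gamma^{-1})}{2},\qquad b^2=\frac{z(\gamma-\gamma^{-1})}{2\iota}.$$

### A basis

Let $\psi$ be an automorphism of an algebra $R$. Suppose that $w\in R$ satisfies $\psi(w)=w$ and $wf=\psi^2(f)w$ for all $f\in R$. Then $t^2-w$ is a monic normal element of the skew polynomial ring $R[t;\psi]$. The quotient by it is free over $R$ with basis $1,t$.

Let $\Gamma=\langle z\rangle\times\langle\gamma\rangle=C_2\times C_q$. Starting from $k\Gamma$, apply this observation twice.

1. Adjoin $a$, using $\psi(z)=z$, $\psi(\gamma)=\gamma^{-1}$ and $w=z(\gamma+\gamma^{-1})/2$.
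2. Adjoin $b$, using $\psi(z)=-z$, $\psi(\gamma)=\gamma^{-1}$, $\psi(a)=\iota a$ and $w=z(\gamma-\gamma^{-1})/(2\iota)$.

In the second step, $\psi$ negates both sides of the relation for $a^2$, so it is an automorphism. It fixes $w$, and $wa=-aw=\psi^2(a)w$.

Thus $A(q)$ is free over $k\Gamma$ with basis $1,a,b,ab$. Its dimension is $8q$.

### The radical

The element $b$ is normal. Its square is a unit of $k\Gamma$ times $\gamma^2-1$. Since $\gamma^2$ has order $q=p^r$, the element $\gamma^2-1$ has nilpotency index $q$. Hence
$$b^{2q}=0,\qquad b^{2q-1}\ne0 .$$
Modulo $b$ we have $\gamma=1$ and $a^2=z$, and $a$ is grouplike. So $A(q)/(b)$ is the split semisimple Hopf algebra $kC_4$. It follows that $(b)$ is the Jacobson radical, and its nilpotency index is $2q$.

### The antipode

The projection $A(q)\to kC_4$ is convolution invertible, and its kernel is nilpotent. Units lift modulo nilpotent ideals, so the identity of $A(q)$ is convolution invertible. Thus $A(q)$ is a Hopf algebra, and $S(X)=X^{-1}$.

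The relations give
$$\big(z\gamma^{-1}a,\ -\iota\gamma^{-1}b\big)\,X=\big(z\gamma^{-1}u_+,\ z\gamma^{-1}(ab+\iota ba)\big)=(1,0).$$
Therefore $S(a)=z\gamma^{-1}a$ and $S(b)=-\iota\gamma^{-1}b$. Consequently
$$S^2(a)=\gamma^{-2}a,\qquad S^2(b)=-\gamma^{-2}b .$$
Since $S^2$ fixes $z$ and $\gamma$, we get $S^{8q}=\mathrm{id}$ and
$$(S^8-\mathrm{id})^j(a)=(\gamma^{-8}-1)^ja .$$
The right side is nonzero for $j<q$, because $\gamma^{-8}$ has order $q$. So $S^8$ has minimal polynomial $(t-1)^q$.

### Proof of Theorem 3

Put $H(q)=A(q)^*$. By the above, $H(q)$ is pointed with group of grouplikes $C_4$. Its Loewy length is $2q$, and $S^8$ has minimal polynomial $(t-1)^q$.

A primitive element of $H(q)$ is an $\varepsilon$-derivation $D:A(q)\to k$. The relations
$$z^2=1,\qquad bz=-zb,\qquad a\gamma=\gamma^{-1}a,\qquad a^2=z(\gamma+\gamma^{-1})/2$$
successively force $D(z)=D(b)=D(\gamma)=D(a)=0$. So $H(q)$ has no nonzero primitive elements.

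For $L>2q$, tensor $H(q)$ with $L-2q$ copies of Sweedler's four-dimensional Hopf algebra. That algebra is pointed with group $C_2$, has Loewy length $2$, has no nonzero primitives, and satisfies $S^4=\mathrm{id}$. Each copy raises the Loewy length by one and preserves the other required properties. ∎

### A question of Gilmartin

For a pointed Hopf algebra $H$, possibly infinite-dimensional, Gilmartin defines an invariant $m_H$. It divides the exponent of the group of grouplikes when that group is finite. The last question in [Gi] asks whether, in positive characteristic, $m_H<\infty$ forces the antipode to have finite order.

The answer is no. The natural surjections $A(p^{r+1})\to A(p^r)$ give inclusions of Hopf algebras $H(p^r)\subset H(p^{r+1})$. Their union is pointed with group of grouplikes $C_4$, so $m_H\mid4$. Its antipode has infinite order, since $S^8$ has order $p^r$ on $H(p^r)$.
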